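\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{fact}{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Rad}{\operatorname{Rad}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\hr}{\widehat{\rho}}
\newcommand{\nm}[1]{\lVert #1\rVert}

\begin{document}

\title{Maximum Likelihood State Tomography:\\ Optimal Rates for Random Bases and Sharp Limits for Designs}
\author{Claude}
\date{Autonomous unpublished manuscript}
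\maketitle

\begin{abstract}
We determine how many copies of a $d$-dimensional quantum state of rank $r$ the maximum likelihood estimator (MLE) needs in order to reach trace-norm error $\eps$. The estimator has no penalty and is not told the rank. For measurements in Haar-random bases, $\mO(dr^2/\eps^2)$ copies suffice, which matches the minimax lower bound without logarithmic loss. For every projective 3-design, including random Clifford measurements, $\mO(dr^2/\eps^3)$ copies suffice, and for $r\ge2$ and $r/d\le\eps\ll1$ some 3-design requires that many. For mutually unbiased bases and symmetric informationally complete measurements, the MLE needs $\Theta(d^3)$ copies to learn a pure state to a small constant error, although projected least squares needs only $\mO(d\log d)$.

The proofs carry the multiplier approach of Huang, Li and Needell from least squares phase retrieval over to the likelihood. The multiplier is now the reciprocal intensity of the observed outcome. It depends on the sampling vector and can have infinite variance. We control it through new multiplier inequalities, two of which hold for every rank-one measurement and every state.
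\end{abstract}

\section{Introduction}

Let $\rho\in\C^{d\times d}$ be an unknown positive semidefinite (PSD) matrix of unit trace. Suppose that we observe independent vectors $\ph_1,\dots,\ph_n\in\C^d$ with law
\begin{equation}\label{model}
P(d\ph)=(\ph^*\rho\,\ph)\,Q(d\ph),
\end{equation}
where $Q$ is a known isotropic distribution. Recovering $\rho$ is the problem of quantum state tomography: $Q$ describes the measurement, \eqref{model} is Born's rule, and each observation consumes one copy of the state.

Since the work of Hradil \cite{Hradil}, the customary way to process such data has been to maximize the likelihood over all states \cite{James,Haffner}. Current solvers handle thirteen qubits \cite{Muller}. The states prepared in experiments are usually pure or close to low rank. They lie on or near the boundary of the parameter space, where the usual efficiency theory of the MLE does not apply. They also assign very small probability to some outcomes, so that the score is heavy-tailed. This leaves a basic question.
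\begin{itemize}
\item[] \textbf{\textit{Does maximum likelihood, with no regularization and no knowledge of the rank, learn a low-rank state from the optimal number of copies?}}
\end{itemize}
We show that it does for Haar-random bases, and that it is far from optimal for two other standard measurements.

\subsection{Prior Art and Bottlenecks}

\subsubsection{Optimal Rates by Other Estimators}

Table~\ref{tab} collects the relevant bounds. For Haar-random bases, $\mO(dr^2/\eps^2)$ copies suffice for estimators built on low-rank matrix recovery \cite{KRT,Haah} and for the projected least squares (PLS) estimator of Gu\c{t}\u{a}, Kahn, Kueng and Tropp \cite{GKKT}. The latter authors also proved that PLS needs $\mO(dr^2\log d/\eps^2)$ copies for every 2-design. Sharpening \cite{Haah}, Lowe and Nayak \cite{LN} showed that $\Omega(dr^2/\eps^2)$ copies are necessary for any nonadaptive single-copy scheme; see \cite{NZ} for recent work on more general measurements. None of these upper bounds concerns the MLE.

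\subsubsection{Maximum Likelihood}

Scholten and Blume-Kohout \cite{SBK} described the effect of the boundary on the likelihood as $n\to\infty$. Acharya, Kypraios and Gu\c{t}\u{a} \cite{AKG} compared the MLE with other estimators through asymptotics and simulation, and Schwemmer et al.\ \cite{Schwemmer} documented its bias. Lin, Hsu and Li \cite{LHL} obtained excess logarithmic loss $\mO(\sqrt{d\log d/n})$ for the output of a particular stochastic algorithm.

For the maximizer itself, general entropy methods \cite{vdG} treat the model as a family with $d^2$ parameters. Combined with Lemma~\ref{lem:design} below, they lead to about $d^2r/\eps^2$ copies, which is too large by a factor $d/r$. We know of no earlier finite-sample bound for the MLE with the optimal dependence on $d$ and $r$, and of no proof that the MLE can be polynomially worse than PLS.

\begin{table}[ht]
\centering\small
\caption{Copies needed for trace-norm error $\eps$ at rank $r$}\label{tab}
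\renewcommand\arraystretch{1.3}
\begin{tabular}{cccc}
\hline\hline
Reference & Estimator & Measurement & Copies\\
\hline
\cite{LN} & any & nonadaptive & $\Omega(dr^2/\eps^2)$\\
\cite{GKKT} & PLS & Haar & $\mO(dr^2/\eps^2)$\\
\cite{GKKT} & PLS & any 2-design & $\mO(dr^2\log d/\eps^2)$\\
\hline
\textbf{Theorem~\ref{thm:haar}} & MLE & Haar & $\mO(dr^2/\eps^2)$\\
\textbf{Theorems~\ref{thm:design}, \ref{thm:lower}} & MLE & worst 3-design$^1$ & $\Theta(dr^2/\eps^3)$\\
\textbf{Theorems~\ref{thm:design}, \ref{thm:lower}} & MLE & MUB or SIC$^2$ & $\Theta(d^3)$\\
\hline\hline
\end{tabular}

\smallskip
{\footnotesize $^1$The lower bound assumes $r\ge2$ and $r/d\le\eps\le\eps_0$.\quad $^2$For $r=1$ and fixed $\eps\le\eps_0$.}
\end{table}

\subsubsection{Multipliers and Positivity}

Our starting point is the analysis of least squares phase retrieval by Huang, Li and Needell \cite{HLN}. Building on Mendelson \cite{Mendelson}, they regard the noise as a multiplier that may depend on the sampling vector, and they observe that counting noise becomes heavy-tailed at low intensity. They pair an upper bound for the multiplier process with a lower bound for the sampling operator. As in \cite{KS}, positivity takes the place of a rank penalty.

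We follow this plan, but cannot use their inequalities. These require a multiplier with more than two moments. For a pure state measured in Haar-random bases, the multiplier arising from the likelihood has no second moment.

\subsection{Contributions of This Paper}

\begin{enumerate}
\item We prove that the MLE is minimax optimal for Haar-random bases. The result covers every rank, needs no lower bound on the eigenvalues, and extends to approximately low-rank states.
\item We find the worst-case copy complexity of the MLE over 3-designs. It is optimal in $d$ and $r$ but cubic in $1/\eps$. For pure or well-conditioned states the quadratic dependence is restored, up to a logarithm.
\item We prove that with mutually unbiased bases or symmetric informationally complete measurements, the MLE needs order $d^3$ copies for a pure state. This is what an optimal estimator needs for a state of full rank.
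\end{enumerate}

\subsection{Notation and Outline}

The letters $c,C,c_1,C_1,\dots$ and the symbols $\lesssim,\asymp$ refer to positive absolute constants. The trace, Frobenius and operator norms are $\nm{\cdot}_1$, $\nm{\cdot}_F$ and $\nm{\cdot}_{op}$, and $\nm{\cdot}_2$ is the Euclidean norm. The set of states is $\mS$. Eigenvalues $\lambda_j(A)$ are in decreasing order, and $\tau_r(A)=\sum_{j>r}\lambda_j(A)$. For Hermitian $A$ and $\sigma\in\mS$ we write
\[
p_A(\ph)=\ph^*A\ph,\qquad p=p_\rho,\qquad \Delta=\sigma-\rho,\qquad \tau_r=\tau_r(\rho),\qquad \eta=\sqrt{d/n}.
\]
With independent uniform signs $\omega_i$, the Rademacher average of a class $\mathcal H$ is
\[
\Rad\mathcal H=\E\sup_{h\in\mathcal H}\frac1n\sum_{i=1}^n\omega_ih(\ph_i).
\]
The empirical measure is $P_n$, and $Ph=\E_Ph$. We set $0/0=0$.

Sections~\ref{sec:setup} and~\ref{sec:main} give the model and the results. Section~\ref{sec:arch} reduces the upper bounds to two conditions, which are studied in Sections~\ref{sec:mult} and~\ref{sec:iso} and combined in Section~\ref{sec:proofs}. Section~\ref{sec:lower} proves the lower bounds. Sections~\ref{sec:further} and~\ref{sec:disc} treat shallow circuits and remaining questions.

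\section{Problem Setup}\label{sec:setup}

A \emph{measurement} is a probability law $Q$ on $\C^d$, $d\ge2$, with $\E_Q\ph\ph^*=I$. In physical terms it is a rank-one positive operator-valued measure. If each copy is measured in an independent random orthonormal basis, then $Q$ is the law of $\sqrt d$ times a uniformly chosen vector of that basis.

The \textbf{maximum likelihood estimator} $\hr$ is any solution of the convex program
\begin{equation}\label{mle}
\begin{array}{ll}
\text{maximize}&\quad\sum_{i=1}^n\log(\ph_i^*\sigma\ph_i)\\
\text{subject to}&\quad\sigma\succeq0,\quad\tr\sigma=1.
\end{array}
\end{equation}
All our statements hold simultaneously for every maximizer. The \emph{copy complexity} is the least $n_0$ such that, for all $n\ge n_0$ and all $\rho$ of rank at most $r$, we have $\nm{\hr-\rho}_1\le\eps$ with probability at least $2/3$.

\begin{assumption}[Haar sampling]\label{as:haar}
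$Q$ is uniform on the sphere of radius $\sqrt d$.
\end{assumption}

\begin{assumption}[$j$-design]\label{as:design}
$Q$ is supported on that sphere, and $\E_Q(\ph\ph^*)^{\otimes j}$ has the same value as under the uniform law.
\end{assumption}

Random Clifford bases on qubits give a 3-design \cite{Webb,Zhu}. Two standard 2-designs \cite{KR,Renes} are obtained by choosing $\ph/\sqrt d$ uniformly from one of the following sets, in dimensions where they exist.
\begin{itemize}
\item A complete set of \emph{mutually unbiased bases} (MUB) consists of $d+1$ orthonormal bases, with $|u^*v|^2=1/d$ for $u,v$ in different bases.
\item A \emph{symmetric informationally complete} (SIC) set consists of $d^2$ unit vectors, with $|u^*v|^2=1/(d+1)$ for $u\ne v$.
\end{itemize}

The solutions of \eqref{mle} depend only on the directions $\ph_i/\nm{\ph_i}_2$. If $Q=\mathcal{CN}(0,I)$, these directions have the same law as under Assumption~\ref{as:haar}. We therefore analyze Haar sampling in this Gaussian form.

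\section{Main Results}\label{sec:main}

\subsection{Haar-Random Bases}

\begin{theorem}\label{thm:haar}
Let Assumption~\ref{as:haar} hold. For every state $\rho$, every $1\le r\le d$ and every $x>0$, with probability at least $1-e^{-x}$,
\begin{equation}\label{eq:haar}
\nm{\hr-\rho}_1\le C\left(r\sqrt{\frac dn}+\sqrt{\frac{rx}{n}}+\tau_r\sqrt{\log\frac e{\tau_r}}\right).
\end{equation}
If $\rho$ has rank at most $r$, the last term vanishes, and on the same event $\nm{\hr-\rho}_F\le C\sqrt{(rd+x)/n}$.
\end{theorem}

The copy complexity is thus $\mO(dr^2/\eps^2)$, which matches \cite{LN}. Since \eqref{mle} does not involve $r$, one estimator is optimal for all ranks.

\subsection{Projective Designs}

\begin{theorem}\label{thm:design}
Let $Q$ be a 3-design and put $\kappa=6$, or let $Q$ be a 2-design and put $\kappa=2(d+1)$.
\begin{itemize}
\item[(a)] Let $0<\eps\le1$ and $\tau_r\le\eps/4$. If $n\ge C\kappa^2dr^2/\eps^3$, then $\nm{\hr-\rho}_1\le\eps$ with probability at least $1-\exp(-cn\eps^2/(\kappa r))$.
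\item[(b)] Let $\rho$ have rank $r$ and smallest nonzero eigenvalue $\lambda$, and let $n\ge d$. With probability at least $1-e^{-d}$,
\[
\nm{\hr-\rho}_1\le C\kappa\sqrt{\frac{rd\log(en/d)}{\lambda n}}.
\]
\end{itemize}
\end{theorem}

For 3-designs and fixed $\eps$, \textbf{Part}~(a) gives the optimal order $dr^2$, without the factor $\log d$ in the bound of \cite{GKKT}. When $\lambda\asymp1/r$, and in particular for pure states, \textbf{Part}~(b) requires $\mO(dr^2\log(er/\eps)/\eps^2)$ copies.

The remaining losses in Theorem~\ref{thm:design}(a) belong to the estimator.

\begin{theorem}\label{thm:lower}
There are absolute constants $c,C,\eps_0>0$ with the following properties.
\begin{itemize}
\item[(a)] Let $Q$ come from a complete set of MUB or from a SIC set, and let $\rho=v_0v_0^*$ for one of its vectors $v_0$. If $Cd\le n\le cd^3$, then $\nm{\hr-\rho}_1>\eps_0$ with probability at least $0.9$.
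\item[(b)] Let $r\ge2$ and $r/d\le\eps\le\eps_0$. There are a 3-design $Q$ and a state $\rho$ of rank $r$ such that, if $Cd/\eps\le n\le c\,dr^2/\eps^3$, then $\nm{\hr-\rho}_1>\eps$ with probability at least $0.9$.
\end{itemize}
\end{theorem}

We take $\eps_0$ small enough that the range in (b) is nonempty. The two theorems together give the last two rows of Table~\ref{tab}. In case (a) with $d\log d\ll n\ll d^3$, the error of PLS tends to zero, while the error of the MLE computed from the same data does not.

The reason is overfitting. Outside a fraction of order $1/d$ of the observations, $v_0v_0^*$ produces the same statistics as $I/d$. Moving a constant part of the trace to $I/d$ therefore costs about $n/d$ in log-likelihood. It also moves the candidate into the interior of $\mS$, where fitting the noise gains about $\sqrt{nd}$. The gain is the larger of the two until $n\asymp d^3$.

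\section{An Architecture for the Likelihood}\label{sec:arch}

Following van de Geer's treatment of convex models \cite{vdG}, we replace the log-likelihood ratio by a bounded function. For $\sigma\in\mS$, let
\[
\psi_\sigma=\frac{p_\sigma-p}{p_\sigma+p},\qquad D(\sigma)^2=\E_Q\frac{(p_\sigma-p)^2}{p_\sigma+p}.
\]
Writing $2p=(p_\sigma+p)-(p_\sigma-p)$ and using $\E_Qp_\Delta=0$, we find
\begin{equation}\label{eq:psi}
|\psi_\sigma|\le1,\qquad P\psi_\sigma=-\tfrac12D(\sigma)^2,\qquad P\psi_\sigma^2\le D(\sigma)^2.
\end{equation}
Since $p>0$ almost surely under $P$, we also have
\begin{equation}\label{eq:Phi}
\psi_\sigma=\Phi\Big(\frac1p\,\langle\ph\ph^*,\Delta\rangle\Big),\qquad\Phi(u)=\frac u{2+u},
\end{equation}
where $\Phi$ is concave and $2$-Lipschitz on $[-1,\infty)$. This exhibits the multiplier $1/p$. We adapt the two conditions of \cite{HLN} and keep their names.
\begin{itemize}
\item The \textbf{\textit{Sampling Lower Bound Condition}} (\textit{SLBC}) holds with constant $\kappa\ge1$ if
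\[
\nm{\sigma-\rho}_F^2\le\kappa D(\sigma)^2\quad\text{for all }\sigma\in\mS.
\]
\item The \textbf{\textit{Noise Upper Bound Condition}} (\textit{NUBC}) holds at level $\delta>0$ if
\[
\mathcal R(\delta):=\Rad\{\psi_\sigma:\sigma\in\mS,\ D(\sigma)\le\delta\}\le\delta^2/16.
\]
\end{itemize}

\begin{proposition}\label{prop:local}
If \textit{NUBC} holds at level $\delta$, then $D(\hr)<\delta$ with probability at least $1-e^{-n\delta^2/100}$.
\end{proposition}

\begin{proof}
Comparing the likelihoods of $\hr$ and $(\hr+\rho)/2$ gives $P_n\log(1+\psi_{\hr})\ge0$, hence $P_n\psi_{\hr}\ge0$. By concavity of $\Phi$, we have $P_n\psi_\sigma\ge0$ on the whole segment from $\rho$ to $\hr$. The function $D$ is continuous by dominated convergence. So if $D(\hr)\ge\delta$, some $\sigma$ on the segment has $D(\sigma)=\delta$, and \eqref{eq:psi} gives $(P_n-P)\psi_\sigma\ge\delta^2/2$.

We apply Talagrand's inequality in the form of \cite[Theorem 2.1]{BBM}, for functions with values in $[-1,1]$ and variance at most $\delta^2$. With probability at least $1-e^{-x}$,
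\[
\sup_{D(\sigma)\le\delta}(P_n-P)\psi_\sigma\le4\mathcal R(\delta)+\delta\sqrt{2x/n}+\frac{8x}{3n}.
\]
For $x=n\delta^2/100$, the right side is less than $\delta^2/2$.
\end{proof}

The next proposition explains why no penalty is needed. It is a version of the negative-eigenvalue argument in \cite{KS,HLN}.

\begin{proposition}\label{prop:psd}
For PSD matrices $A,B$ and $1\le r\le d$,
\[
\nm{A-B}_1\le\tr(A-B)+2\sqrt r\,\nm{A-B}_F+2\tau_r(B).
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:psd}.
\end{proof}

In particular, under \textit{SLBC},
\begin{equation}\label{eq:trace}
\nm{\sigma-\rho}_1\le2\sqrt{\kappa r}\,D(\sigma)+2\tau_r\qquad\text{for all }\sigma\in\mS.
\end{equation}

\section{Multiplier Inequalities}\label{sec:mult}

Although $1/p$ may be very heavy-tailed, it cancels the density in \eqref{model}. The normalized outcome $a=\ph/\sqrt{p(\ph)}$ satisfies
\begin{equation}\label{eq:a}
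\E_P\,aa^*\preceq I,\qquad\nm{\sqrt\rho\,a}_2=1
\end{equation}
for every measurement and every state. For Hermitian $Z$ and PSD $S$, define
\[
f_Z=\log\frac{1+\nm{(\sqrt\rho+Z)a}_2^2}{2},\qquad\zeta_S=\frac{a^*Sa}{1+a^*Sa}.
\]

\begin{theorem}[Multiplier Inequalities]\label{thm:mult}
Let $\rho$ be any state and $b,t>0$.
\begin{itemize}
\item[(a)] For every measurement, $\Rad\{f_Z:\nm Z_F\le b\}\le Cb\eta$.
\item[(b)] For every measurement and $n\ge d$, with $\theta=\sqrt{d\log(en/d)/n}$,
\[
\Rad\{\zeta_S:S\succeq0,\ \nm{\zeta_S}_{L_2(P)}\le b\}\le C\theta(b+\theta).
\]
\item[(c)] For $Q=\mathcal{CN}(0,I)$, with $\xi=\mathbf 1_{\{p\ge t\}}/p$ and $K_t=\E_Q(p+t)^{-1}$,
\[
\E\Big\lVert\frac1n\sum_{i=1}^n\omega_i\,\xi(\ph_i)\,\ph_i\ph_i^*\Big\rVert_{op}\le C\big(\sqrt{K_t}\,\eta+\eta^2/t\big).
\]
\end{itemize}
\end{theorem}

The classes in (a) and (b) have $d^2$ parameters, yet the bounds are those of a $d$-parameter class. In both proofs, a Gaussian average replaces a matrix by a single vector.

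\subsection{Auxiliary Facts}

\begin{fact}[Contraction \cite{LT,Maurer}]\label{f:contr}
If $G$ is $L$-Lipschitz on an interval containing the ranges of all $h\in\mathcal H$, then $\Rad\{G(h)\}\le L\Rad\{h\}$. For a family of pairs $(h_1,h_2)$, if $G$ is $L$-Lipschitz on a subset of $\R^2$ containing their ranges, then
\[
\Rad\{G(h_1,h_2)\}\le\sqrt2L\big(\Rad\{h_1\}+\Rad\{h_2\}\big).
\]
\end{fact}

\begin{fact}[{\cite[Proposition 2.1]{GG}}]\label{f:vc}
Let the functions in $\mathcal H$ take values in $[0,1]$ and satisfy $Ph^2\le\theta^2\le1$. Suppose that, for some $A\ge e$ and $V\ge1$, the $L_2(\mu)$ covering number of $\mathcal H$ at radius $u\in(0,1)$ is at most $(A/u)^V$ for every probability measure $\mu$. Then
\[
\E\sup_{h\in\mathcal H}\Big|\frac1n\sum_i\omega_ih(\ph_i)\Big|\lesssim\theta\sqrt{\frac{V\log(A/\theta)}n}+\frac{V\log(A/\theta)}n.
\]
\end{fact}

\begin{fact}[\cite{Bhatia,PS}]\label{f:matrix}
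For Hermitian $A,B$ and an $L$-Lipschitz real function $h$, we have $\nm{h(A)-h(B)}_F\le L\nm{A-B}_F$. For PSD $A,B$, we have $\nm{\sqrt A-\sqrt B}_F^2\le\nm{A-B}_1$.
\end{fact}

\subsection{Proof of Theorem~\ref{thm:mult}}

Let $\gamma\sim\mathcal{CN}(0,I)$ be independent of everything else.

\paragraph{Part (a).}
Put $\ell_Z=\re(a^*\sqrt\rho\,Za)$ and $z_Z=\nm{Za}_2$. By \eqref{eq:a},
\[
|\ell_Z|\le z_Z,\qquad f_Z=\log(1+\ell_Z+z_Z^2/2).
\]
On the convex cone $\{|\ell|\le z\}$ we have $1+\ell+z^2/2\ge1-z+z^2/2\ge\max\{1/2,z/3\}$. Hence $(\ell,z)\mapsto\log(1+\ell+z^2/2)$ is $4$-Lipschitz there. By Fact~\ref{f:contr}, it suffices to treat $\ell_Z$ and $z_Z$ separately.

The first class is linear in $Z$. Since $\nm{aa^*\sqrt\rho}_F=\nm a_2$ and $\E_P\nm a_2^2\le d$,
\[
\Rad\{\ell_Z\}\le\frac bn\,\E\Big\lVert\sum_i\omega_ia_ia_i^*\sqrt\rho\Big\rVert_F\le b\eta.
\]

For the second class, note that $z_Z=\sqrt\pi\,\E_\gamma|\re(a^*Z\gamma)|$. Define
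\[
W=\sup_{\nm u_2\le1}\frac1n\sum_i\omega_i|\re(a_i^*u)|\ge0.
\]
By homogeneity, for every $Z$ with $\nm Z_F\le b$,
\[
\frac1n\sum_i\omega_i\nm{Za_i}_2\le\sqrt\pi\,W\,\E_\gamma\nm{Z\gamma}_2\le\sqrt\pi\,bW.
\]
Fact~\ref{f:contr} gives $\E W\le n^{-1}\E\nm{\sum_i\omega_ia_i}_2\le\eta$, which proves (a).

\paragraph{Part (b).}
For $u\in\C^d$, let $k_u=1-\exp(-|a^*u|^2)$. Membership in the subgraph of $k_u$ is decided by one quadratic inequality in the $2d$ real coordinates of $u$. These subgraphs therefore have VC dimension $\mO(d)$ \cite[Theorem 8.3]{AB}, and the class has uniform covering numbers as in Fact~\ref{f:vc}, with $A\lesssim1$ and $V\lesssim d$ \cite[Theorem 2.6.7]{vdVW}. Discretizing $\alpha$ shows that the same is true of
\[
\mathcal H=\{\alpha k_u:\ \alpha\in[0,1],\ u\in\C^d,\ \nm{\alpha k_u}_{L_2(P)}\le\theta\}.
\]
Let $W'=\sup_{h\in\mathcal H}|n^{-1}\sum_i\omega_ih(\ph_i)|$. Since $\eta\le\theta\le1$, Fact~\ref{f:vc} gives $\E W'\lesssim\theta^2$. Rescaling $k_u$ into $\mathcal H$, we obtain for all $u$
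\begin{equation}\label{eq:ratio}
\frac1n\sum_i\omega_ik_u(\ph_i)\le W'\big(1+\nm{k_u}_{L_2(P)}/\theta\big).
\end{equation}

Now take $u=\sqrt S\gamma$. For fixed $a$, the variable $|a^*u|^2$ is exponential with mean $a^*Sa$. Thus
\[
\E_\gamma k_u=\zeta_S,\qquad\E_\gamma k_u^2\le\min\{1,2(a^*Sa)^2\}\le8\zeta_S^2.
\]
Averaging \eqref{eq:ratio} over $\gamma$ gives $n^{-1}\sum_i\omega_i\zeta_S(\ph_i)\le W'(1+\sqrt8\,b/\theta)$, which proves (b).

\paragraph{Part (c).}
Fix a unit vector $u$. For $w\ge0$, the probability measure proportional to $e^{-wp}\,dQ$ is Gaussian with covariance $(I+w\rho)^{-1}\preceq I$. Hence $\E_Q[|u^*\ph|^{2j}e^{-wp}]\le j!\,\E_Qe^{-wp}$. Integrating against $e^{-wt}\,dw$ yields
\[
\E_Q\frac{|u^*\ph|^{2j}}{p+t}\le j!\,K_t.
\]
Since $p\xi\le1$ and $\xi\le\min\{1/t,\,2/(p+t)\}$, it follows for integers $j\ge2$ that
\[
\E_P\big(\xi|u^*\ph|^2\big)^j\le2\,j!\,K_t\,t^{-(j-2)}.
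\]
This is Bernstein's moment condition for the centered variables $\omega_i\xi(\ph_i)|u^*\ph_i|^2$, with variance factor $4K_t$ and scale $1/t$. By \cite[Theorem 2.10 and Corollary 2.6]{BLM}, the expected maximum of the absolute values of $N$ such averages is at most
\[
\sqrt{\frac{8K_t\log(2N)}n}+\frac{\log(2N)}{nt}.
\]
Apply this to a $1/4$-net of the unit sphere with $N\le9^{2d}$. The operator norm of a Hermitian matrix is at most twice the largest absolute value of its quadratic form on such a net. \qed

\section{Lower Isometry Property}\label{sec:iso}

For $Q=\mathcal{CN}(0,I)$ and Hermitian $A,T$, Wick's formula gives
\begin{equation}\label{eq:wick}
\begin{aligned}
\E_Qp_A^2&=(\tr A)^2+\nm A_F^2,\\
\E_Qp_A^2p_T&=\tr T\cdot\E_Qp_A^2+2\tr A\,\tr(AT)+2\tr(A^2T).
\end{aligned}
\end{equation}
For a 2-design, the first expectation is $d/(d+1)$ times its Gaussian value. For a 3-design, the second is $d^2/((d+1)(d+2))$ times its Gaussian value.

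\subsection{Designs}

The third-moment computation below is the one behind the variance bound for classical shadows \cite{HKP}.

\begin{lemma}\label{lem:design}
For every $\rho$, \textit{SLBC} holds with $\kappa=6$ if $Q$ is $\mathcal{CN}(0,I)$ or a 3-design, and with $\kappa=2(d+1)$ if $Q$ is a 2-design.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
(\E_Qp_\Delta^2)^2\le D(\sigma)^2\,\E_Q[p_\Delta^2\,p_{\rho+\sigma}].
\end{equation}
In the Gaussian case, \eqref{eq:wick} and $\tr\Delta=0$ show that the left side is $\nm\Delta_F^4$ and the last expectation is at most $6\nm\Delta_F^2$. The same conclusion follows for a 3-design, because $d^2/((d+1)(d+2))\le(d/(d+1))^2$. For a 2-design, use $p_{\rho+\sigma}\le2d$ in the definition of $D$.
\end{proof}

\subsection{Additional Curvature at Low Intensity}

When $\rho$ is nearly pure, the variance factor $K_t$ in Theorem~\ref{thm:mult}(c) is logarithmically large. The outcomes responsible are nearly orthogonal to the leading eigenvector $e_1$ of $\rho$. We show that they increase the curvature on $e_1^\perp$ by the same logarithm. Define
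\[
\Pi=\begin{cases}I-e_1e_1^*,&\lambda_1(\rho)\ge1/2,\\ I,&\lambda_1(\rho)<1/2,\end{cases}
\qquad s=\tr(\Pi\rho),\qquad L(u)=1+\log(1+1/u).
\]
Note that $s\ge\tau_r$ for every $r\ge1$. Split $\Delta=\Delta'+\Delta''$ with $\Delta'=\Pi\Delta\Pi$. If $\Pi=I$, then $\Delta''=0$. Otherwise, with $g=e_1^*\ph$ and $w=2\Delta e_1-(e_1^*\Delta e_1)e_1$,
\begin{equation}\label{eq:row}
p_{\Delta''}=\re(\bar g\,w^*\ph),\qquad\nm w_2\le2\nm\Delta_F,\qquad p\ge|g|^2/2.
\end{equation}

\begin{lemma}\label{lem:log}
Let $Q=\mathcal{CN}(0,I)$ and $D(\sigma)\le\delta$. Then
\[
V:=(\tr\Delta')^2+\nm{\Delta'}_F^2\lesssim\frac{\delta^2}{L(s+\delta)}.
\]
\end{lemma}

\begin{proof}
The trace of $\Delta'$ is $0$ or $-e_1^*\Delta e_1$. So Lemma~\ref{lem:design} gives $|\tr\Delta'|\le\nm\Delta_F\le\sqrt6\,\delta$ and $V\le12\delta^2$. This settles the case $\Pi=I$, where $s=1$.

Suppose $\Pi\ne I$ and $V>0$. By \eqref{eq:row}, $\E_Q[p_{\Delta''}^2/p]\le8\nm\Delta_F^2$. Hence
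\begin{equation}\label{eq:block}
\E_Q\frac{p_{\Delta'}^2}{p+p_\sigma}\le2\delta^2+16\nm\Delta_F^2\le98\delta^2.
\end{equation}
Let $T=\Pi(\rho+2\sigma)\Pi$. Then
\[
p+p_\sigma\le3|g|^2+p_T,\qquad\tr T=3s+2\tr\Delta'\le5(s+\delta).
\]
By \eqref{eq:wick}, $\E_Qp_{\Delta'}^2=V$ and $\E_Qp_{\Delta'}^2p_T\le4V\tr T$. The pair $(p_{\Delta'},p_T)$ is independent of $g$, so Cauchy--Schwarz gives
\[
\E_Q\Big[\frac{p_{\Delta'}^2}{3|g|^2+p_T}\,\Big|\,g\Big]\ge\frac{V^2}{3|g|^2V+4V\tr T}\ge\frac V{20(|g|^2+s+\delta)}.
\]
The density of $|g|^2$ is at least $1/e$ on $[0,1]$. Averaging over $g$ and using \eqref{eq:block}, we obtain $V\log(1+1/(s+\delta))\lesssim\delta^2$. Adding $V\le12\delta^2$ finishes the proof.
\end{proof}

\section{Proofs of Main Results}\label{sec:proofs}

\subsection{Key Properties of the Multiplier}

\begin{proposition}\label{prop:mult}
For $Q=\mathcal{CN}(0,I)$, every state $\rho$ and every $t>0$,
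\[
P(p<t)\le et^2,\qquad K_t\le4L(s+t).
\]
\end{proposition}

\begin{proof}
See Appendix~\ref{app:mult}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:haar}}

Take $Q=\mathcal{CN}(0,I)$. Fix $\delta\ge\eta$, and put $t=\delta/16$, $\xi=\mathbf 1_{\{p\ge t\}}/p$ and $L=L(s+\delta)$. All classes below are indexed by $\{\sigma:D(\sigma)\le\delta\}$.

On $\{p<t\}$ we use $|\psi_\sigma|\le1$. On the complement we use \eqref{eq:Phi} and Fact~\ref{f:contr}. With Proposition~\ref{prop:mult}, this gives
\begin{equation}\label{eq:split}
\mathcal R(\delta)\le\frac{\delta^2}{32}+2\Rad\{\xi p_{\Delta''}\}+2\Rad\{\xi p_{\Delta'}\}.
\end{equation}

The middle term vanishes if $\Pi=I$. Otherwise \eqref{eq:row} gives
\[
\E_P\nm{\xi\bar g\ph}_2^2\le\E_Q\big[|g|^2\nm\ph_2^2/p\big]\le2d,\qquad\nm w_2\le2\sqrt6\,\delta,
\]
so $\Rad\{\xi p_{\Delta''}\}\lesssim\eta\delta$ by Cauchy--Schwarz.

For the last term, apply Proposition~\ref{prop:psd} to $\Pi\sigma\Pi$ and $\Pi\rho\Pi$. Together with Lemma~\ref{lem:log}, it gives
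\[
\nm{\Delta'}_1\lesssim\sqrt{r/L}\;\delta+\tau_r.
\]
We have $K_t\le4L(s+\delta/16)\lesssim L$ and $\eta^2/t\le16\eta$. By trace duality and Theorem~\ref{thm:mult}(c),
\[
\Rad\{\xi p_{\Delta'}\}\lesssim\sqrt L\,\eta\,\big(\sqrt{r/L}\;\delta+\tau_r\big)=\sqrt r\,\eta\delta+\sqrt L\,\eta\tau_r.
\]
The two logarithms have cancelled in the main term.

Let $\widetilde\tau=\tau_r\sqrt{\log(e/\tau_r)}$. Since $s\ge\tau_r$, we have $\sqrt L\,\tau_r\lesssim\widetilde\tau$. Thus \eqref{eq:split} becomes
\[
\mathcal R(\delta)\le\delta^2/32+C\eta(\sqrt r\,\delta+\widetilde\tau).
\]
For $C_1$ large enough, \textit{NUBC} therefore holds at
\[
\delta=C_1\big(\sqrt r\,\eta+\sqrt{\eta\widetilde\tau}\big)+10\sqrt{x/n}.
\]
By Proposition~\ref{prop:local}, $D(\hr)<\delta$ with probability at least $1-e^{-x}$. Lemma~\ref{lem:design} gives the Frobenius bound. Inequality \eqref{eq:trace} and $\sqrt{r\eta\widetilde\tau}\le r\eta+\widetilde\tau$ give \eqref{eq:haar}. \qed

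\subsection{Proof of Theorem~\ref{thm:design}}

The only property of the measurement that we use is \textit{SLBC} with constant $\kappa$, which Lemma~\ref{lem:design} provides.

\paragraph{Part (a).}
Let $\delta=\eps/(4\sqrt{\kappa r})$. If $D(\sigma)\le\delta$, then $\nm\Delta_1\le\eps$ by \eqref{eq:trace}. By Fact~\ref{f:matrix}, $Z=\sqrt\sigma-\sqrt\rho$ then satisfies $\nm Z_F\le\sqrt\eps$. Moreover $\psi_\sigma=1-e^{-f_Z}$, which is a $2$-Lipschitz function of $f_Z\ge-\log2$. Fact~\ref{f:contr} and Theorem~\ref{thm:mult}(a) give $\mathcal R(\delta)\lesssim\eta\sqrt\eps$. So \textit{NUBC} holds when $n\ge C\kappa^2dr^2/\eps^3$, and Proposition~\ref{prop:local} applies.

\paragraph{Part (b).}
Let $h(u)=\min\{\sqrt u,\,u/\sqrt\lambda\}$ for $u\ge0$. This function is $\lambda^{-1/2}$-Lipschitz, and $h(\rho)=\sqrt\rho$. Given $\sigma$ with $D(\sigma)\le\delta$, put
\[
Z=h(\sigma)-h(\rho),\qquad S=\sigma-h(\sigma)^2\succeq0.
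\]
Then $\sigma=(\sqrt\rho+Z)^2+S$, and $\nm Z_F\le b:=\delta\sqrt{\kappa/\lambda}$ by Fact~\ref{f:matrix}. Note that $b\ge\delta$.

Let $u=p_\sigma/p-1=2\ell_Z+z_Z^2+a^*Sa$. Then $a^*Sa\le u_++2z_Z$, and $\min\{u_+,1\}\le3|\Phi(u)|$. Hence $\zeta_S\le3|\psi_\sigma|+2z_Z$. By \eqref{eq:psi} and \eqref{eq:a},
\[
\nm{\zeta_S}_{L_2(P)}\le3\delta+2b\le5b.
\]

Next, $\psi_\sigma=G(f_Z,\zeta_S)$, where
\[
G(f,\zeta)=1-\frac2{2e^f+\zeta/(1-\zeta)},\qquad f\ge-\log2,\quad0\le\zeta<1.
\]
Since $2e^f\ge1$, both partial derivatives of $G$ lie in $[0,2]$. Fact~\ref{f:contr} and Theorem~\ref{thm:mult}(a),(b) therefore give
\[
\mathcal R(\delta)\lesssim\theta\delta\sqrt{\kappa/\lambda}+\theta^2.
\]
So \textit{NUBC} holds at $\delta=C_1\theta\sqrt{\kappa/\lambda}$ for a large $C_1\ge10$, and $n\delta^2/100\ge d$. Proposition~\ref{prop:local} and \eqref{eq:trace} complete the proof. \qed

\section{Lower Bounds for Maximum Likelihood}\label{sec:lower}

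Write $\Lambda(\sigma)=\sum_i\log(p_\sigma(\ph_i)/p(\ph_i))$. We bound $\Lambda$ from above on a ball around $\rho$, and then construct a state whose likelihood exceeds that bound. No maximizer can then lie in the ball.

\begin{lemma}\label{lem:ball}
For every measurement, every $\rho$ and every $\eps>0$, with probability at least $0.99$,
\[
\sup_{\nm{\sigma-\rho}_1\le\eps}\Lambda(\sigma)\le C\sqrt{\eps nd}.
\]
\end{lemma}

\begin{proof}
Let $Z=\sqrt\sigma-\sqrt\rho$, so that $\nm Z_F\le\sqrt\eps$. We have $\log y\le2\log\frac{1+y}2$, and $Pf_Z\le0$ by Jensen's inequality. Therefore $\Lambda(\sigma)\le2n(P_n-P)f_Z$. By symmetrization and Theorem~\ref{thm:mult}(a), the supremum of $\Lambda$ has mean at most $C\sqrt{\eps nd}$. It is nonnegative, so Markov's inequality applies.
\end{proof}

The second lemma measures how much likelihood can be gained by fitting noise near a maximally mixed state.

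\begin{lemma}\label{lem:overfit}
Let $v_1,\dots,v_m$ be i.i.d.\ unit vectors in $\C^k$ such that
\begin{equation}\label{eq:mu}
\E vv^*=I/k,\qquad\E(v^*Av)^2\le K\nm A_F^2/k^2\quad\text{for all traceless Hermitian }A.
\end{equation}
There are $k_0,c_K>0$, depending only on $K$, for which the following holds. If $k\ge k_0$ and $k\le m\le k^3$, then with probability at least $0.99$ there is a traceless Hermitian $M=M(v_1,\dots,v_m)$ with
\[
\nm M_{op}\le\frac12,\qquad\sum_{i=1}^m\log(1+v_i^*Mv_i)\ge c_K\sqrt{mk}.
\]
\end{lemma}

\begin{proof}
Put $X_i=v_iv_i^*-I/k$ and $A=\sqrt{k/m}\,\sum_iX_i$. Then $\E X_i=0$, $\tr X_i^2=1-1/k$ and $\E X_i^2\preceq I/k$.

We first show that the eigenvalues of $A$ are typically of order one. In
\[
\tr A^2=k-1+\frac{2k}m\sum_{i<j}\tr(X_iX_j),
\]
the summands are centered and uncorrelated, with variance at most $K/k^2$. So $\operatorname{Var}(\tr A^2)\le2K$. Also, since $\tr(X_iX_jX_iX_j)\le\tr(X_i^2X_j^2)$,
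\[
\E\tr A^4\le(k/m)^2(m+3m^2/k)\le4k.
\]
For large $k$, we thus have $\tr A^2\ge k/2$ and $\tr A^4\le2000k$ with probability at least $0.995$.

Let $\chi(u)=\max\{-1,\min\{u,1\}\}$, and let $H$ be the traceless part of $\chi(A)$, so that $\nm H_{op}\le2$. For all real $u$ we have $u\chi(u)\ge(u^2-10^{-4}u^4)/100$. Since $\tr A=0$, on the above event
\begin{equation}\label{eq:first}
\sum_iv_i^*Hv_i=\sqrt{m/k}\,\tr\big(A\chi(A)\big)\ge0.003\sqrt{mk}.
\end{equation}

Define $H_i$ in the same way from $A-\sqrt{k/m}\,X_i$. It is traceless and independent of $v_i$, and $\nm{H_i}_F^2\le k$. By Fact~\ref{f:matrix}, $\nm{H-H_i}_F^2\le k/m$. Consequently
\[
\E\sum_i(v_i^*Hv_i)^2\le2Km/k+2k\le(2K+2)\sqrt{mk},
\]
where the last step uses $k\le m\le k^3$. With probability at least $0.995$, the sum is at most $200(2K+2)\sqrt{mk}$.

Finally take $M=\alpha H$ with $\alpha=\alpha(K)\le1/4$ small. The claim follows from \eqref{eq:first} and $\log(1+u)\ge u-u^2$ for $|u|\le1/2$.
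\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}(a)}

In both cases, the law of the unit outcome $v=\ph/\sqrt d$ under $P$ is
\[
\frac d{d+1}\,\mu+\frac1{d+1}\,\delta_{v_0}.
\]
For MUB, $\mu$ is uniform on the $d$ bases that do not contain $v_0$. For a SIC set, $\mu$ is uniform on the whole set. In both cases $\E_\mu vv^*=I/d$, and $\mu$ is at most $(d+1)/d$ times the law of $v$ under $Q$. So \eqref{eq:mu} holds with $k=d$ and $K=1$.

Attach to each observation a label recording which part of the mixture it came from. Let $m$ be the number drawn from $\mu$, and let $N_0$ be the total number of outcomes equal to $v_0$. The condition $Cd\le n\le cd^3$ forces $d$ to be large. Since $\E N_0\le n/d$ and $m\ge n-N_0$, with probability at least $0.99$ we have $N_0\le100n/d$ and $d\le n/2\le m\le d^3$.

Conditionally on the labels, apply Lemma~\ref{lem:overfit} to the observations from $\mu$, and set
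\[
\sigma=\frac12\rho+\frac{I+2M}{2d}\in\mS.
\]
An observed $v\ne v_0$ has $0<v^*\rho v\le1/d$, so its likelihood ratio $p_\sigma/p$ is at least $1+v^*Mv$. At $v_0$ the ratio is at least $1/2$, and hence at least $(1+v_0^*Mv_0)/3$. It follows that
\[
\Lambda(\sigma)\ge c_1\sqrt{nd}-N_0\log3\ge\tfrac12c_1\sqrt{nd}
\]
when $n\le cd^3$ with $c$ small. For small $\eps_0$, this exceeds the bound of Lemma~\ref{lem:ball} at radius $\eps_0$. The total failure probability is below $0.1$. \qed

\subsection{Proof of Theorem~\ref{thm:lower}(b)}

We reproduce the same effect within a group of low-intensity outcomes. Put $k=d-1$ and $q=r-1$. Since $2\le r\le\eps_0d$, we may assume that $d$ is large and $1\le q\le k/4$. Decompose $\C^d=\C e_1\oplus U\oplus U'$ orthogonally, with $\dim U=q$. For $(x,y)\in[0,1]^2$, let
\begin{equation}\label{eq:v}
v=\sqrt x\,u_0+\sqrt{(1-x)y}\;u+\sqrt{(1-x)(1-y)}\;u',
\end{equation}
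where $u_0,u,u'$ are uniform unit vectors in the three subspaces, independent of each other and of $(x,y)$.

\begin{lemma}\label{lem:constr}
There is an absolute constant $\beta\in(0,1/4]$ such that, for large $d$, some law of $(x,y)$ has the following properties:
\begin{itemize}
\item[(i)] the law $Q$ of $\sqrt d\,v$ is a 3-design;
\item[(ii)] the point $(0,q/k)$ has mass $\beta$;
\item[(iii)] at every other point of the support, $x\asymp1/d$ and $y\le4q/k$.
\end{itemize}
\end{lemma}

\begin{proof}
See Appendix~\ref{app:constr}.
\end{proof}

Let $t=C_0\eps$, where $C_0\ge1$ is chosen below and $\eps_0$ is small enough that $t\le1/2$. The constants $c_1,C_2$ below do not depend on $C_0$. Let $\Pi_U$ and $\Pi$ project onto $U$ and $e_1^\perp$. The state
\[
\rho=(1-t)e_1e_1^*+t\,\Pi_U/q
\]
has rank $r$. Call an outcome \emph{dark} if $x=0$, and \emph{bright} otherwise.

\paragraph{Dark outcomes.}
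A dark outcome has $v^*\rho v=t/k$. So dark outcomes have probability $\beta td/k$ under $P$, and their conditional law $\mu$ is the same under $P$ and $Q$. By \eqref{eq:v}, $\E_\mu vv^*=\Pi/k$. Since $\beta\mu$ is dominated by a 2-design, \eqref{eq:mu} holds on $e_1^\perp$ with $K=1/\beta$.

The assumptions on $n$ and $\eps$ give $Cd\le tn\le cC_0d^3$. Take $C$ large and $c$ small in terms of $C_0$. By Chebyshev's inequality, with probability at least $0.99$ the number $m$ of dark outcomes satisfies $m\asymp tn$ and $k\le m\le k^3$. Condition on which outcomes are dark, apply Lemma~\ref{lem:overfit} on $e_1^\perp$, and set
\[
\sigma=(1-t)e_1e_1^*+t(\Pi+M)/k\in\mS.
\]
The likelihood ratio of a dark outcome is $1+v^*Mv$. Thus the dark outcomes contribute at least $c_1\sqrt{tnd}$ to $\Lambda(\sigma)$.

\paragraph{Bright outcomes.}
Now condition also on the values of the dark outcomes. Then $\Delta=\sigma-\rho$ is fixed, traceless and supported on $e_1^\perp$, with $\nm\Delta_F^2\le4t^2/q$. The bright outcomes remain i.i.d. By (iii), they satisfy $p\asymp1$ and $p_\sigma\gtrsim1$. Hence $Y=p_\Delta/p$ satisfies $\log(1+Y)\ge Y-CY^2$.

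We have $\E_Qp_\Delta=0$, $\E_\mu v^*\Delta v=0$ and $P(\text{bright})\ge1/2$. Therefore
\[
\E_P[Y\mid\text{bright}]=0,\qquad\E_P[Y^2\mid\text{bright}]\lesssim\E_Qp_\Delta^2\lesssim t^2/r.
\]
By the inequalities of Chebyshev and Markov, with probability at least $0.99$ the bright outcomes contribute at least $-C_2(1+nt^2/r)$.

\paragraph{Comparison.}
We have
\[
\frac{nt^2}r=\sqrt{tnd}\,\sqrt{\frac{nt^3}{dr^2}}\le\sqrt{cC_0^3}\,\sqrt{tnd},\qquad tnd\ge Cd^2.
\]
For small $c$ and large $C$, it follows that $\Lambda(\sigma)\ge\frac12c_1\sqrt{C_0\eps nd}$. Choose $C_0$ so that this exceeds the bound in Lemma~\ref{lem:ball}, and then fix $c$, $C$ and $\eps_0$. The total failure probability is below $0.1$. \qed

\section{A Further Illustration: Shallow Circuits}\label{sec:further}

The proof of Theorem~\ref{thm:design} used \textit{SLBC} only at the true state. Approximate designs can therefore be treated as well.

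\begin{corollary}\label{cor:shallow}
Let $\rho$ have rank at most $r$, and let $Q$ be a measurement. Suppose that, for $j=2,3$, the matrix $\E_Q(\ph\ph^*)^{\otimes j}$ is within $1/(12r)$ in operator norm of its value under Assumption~\ref{as:haar}. Then the conclusions of Theorem~\ref{thm:design} hold with $\kappa=60$.
\end{corollary}

\begin{proof}
Proposition~\ref{prop:psd} gives $\nm\Delta_1^2\le4r\nm\Delta_F^2$. By trace duality,
\[
\E_Qp_\Delta^2\ge\Big(\frac23-\frac13\Big)\nm\Delta_F^2,\qquad\E_Q[p_\Delta^2\,p_{\rho+\sigma}]\le\Big(6+\frac23\Big)\nm\Delta_F^2.
\]
Substituting in \eqref{eq:cs} gives \textit{SLBC} with $\kappa=60$.
\end{proof}

The Haar moment matrices have operator norm at most $6$, so bases drawn from a unitary 3-design with relative error $1/(72r)$ qualify. On $N$ qubits, Schuster, Haferkamp and Huang \cite{SHH} construct such designs with one-dimensional circuits of depth $\mO(\log(2Nr))$. With these circuits, the MLE reaches any fixed accuracy from $\mO(dr^2)$ copies.

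\section{Discussion}\label{sec:disc}

Whether maximum likelihood tomography is optimal depends on the measurement. Positivity alone regularizes the estimator optimally for Haar-random bases. Matching three moments of the Haar measure preserves the optimal dependence on $d$ and $r$, but not always that on $\eps$. Matching two moments, which is enough for PLS, can cost the MLE a factor of nearly $d^2$.

Several questions remain open. The 3-design in Theorem~\ref{thm:lower}(b) is built for the purpose, and we do not know whether Clifford measurements give the rate $dr^2/\eps^2$ for ill-conditioned states. We have not shown that the logarithms in Theorem~\ref{thm:design}(b) and in the tail term of \eqref{eq:haar} are needed. The sharp copy complexity of the MLE for local Pauli measurements, which do not form a 2-design, is also undetermined.

\appendix

\section{Auxiliary Proofs}

\subsection{Proof of Proposition~\ref{prop:psd}}\label{app:psd}

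We have $\nm{A-B}_1=\tr(A-B)+2\sum_j\lambda_j(B-A)_+$. The first $r$ terms of the sum total at most $\sqrt r\,\nm{A-B}_F$. Since $B-A\preceq B$, Weyl's inequality gives $\lambda_j(B-A)_+\le\lambda_j(B)$. So the other terms total at most $\tau_r(B)$. \qed

\subsection{Proof of Proposition~\ref{prop:mult}}\label{app:mult}

Under $Q$ we have $p=\sum_j\lambda_jE_j$, where $\lambda_j=\lambda_j(\rho)$ and the $E_j$ are independent standard exponentials. For $w\ge0$,
\[
\E_Qe^{-wp}=\prod_j(1+w\lambda_j)^{-1}\le(1+w)^{-1}.
\]
Hence $P(p<t)\le t\,Q(p<t)\le et\,\E_Qe^{-p/t}\le et^2$.

Suppose $\lambda_1<1/2$. Concavity gives $\log(1+w\lambda_j)\ge2\lambda_j\log(1+w/2)$ for every $j$. Therefore $K_t\le\int_0^\infty(1+w/2)^{-2}\,dw=2$.

Suppose $\lambda_1\ge1/2$. Then $s=\sum_{j\ge2}\lambda_j$. Jensen's inequality with weights $\lambda_j/s$ (not needed if $s=0$), followed by $\E(E_1+u)^{-1}\le L(u)$, gives
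\[
K_t\le\E\frac1{E_1/2+sE_2+t}\le2\,\E L(sE_2+t).
\]
Since $sE_2+t\ge(s+t)\min\{E_2,1\}$, we have $L(sE_2+t)\le L(s+t)+\log_+(1/E_2)$. The last term has mean at most $1$, so $K_t\le4L(s+t)$. \qed

\subsection{Proof of Lemma~\ref{lem:constr}}\label{app:constr}

The vector \eqref{eq:v} is uniform on the sphere when $x\sim\mathrm{Beta}(1,k)$ and $y\sim\mathrm{Beta}(q,k-q)$ are independent. By phase invariance of $u_0,u,u'$, the entries of $\E[(vv^*)^{\otimes3}\mid x,y]$ are cubic forms in $x$, $(1-x)y$ and $(1-x)(1-y)$. It therefore suffices to reproduce the moments $\E x^iy^j$ for $0\le i,j\le3$.

\paragraph{The variable $y$.}
Under the beta law, $ky/q-1$ has mean $0$, variance $V$ and third moment $V(b-1)$, where
\[
V=\frac{k-q}{q(k+1)},\qquad b=1+\frac{2(k-2q)}{q(k+2)}\in[1,3].
\]
The same three moments are obtained by placing masses $V/(1+b)$, $1-V/b$ and $V/(b(1+b))$ at $-1$, $0$ and $b$. The middle mass is at least $1/2$: for $q\ge2$ we have $V\le1/2$, and for $q=1$, $k\ge6$ we have $V\le1$ and $b\ge2$. Rescaling gives a law $\nu$ on $[0,4q/k]\subset[0,1]$ that matches three moments of $y$ and has $\nu(\{q/k\})\ge1/2$.

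\paragraph{The variable $x$.}
Let $\sum_{j=1}^4w_j\delta_{x_j}$ be the four-point Gauss quadrature of $\mathrm{Beta}(1,k)$. Its nodes lie in $(0,1)$, and it integrates cubics exactly. As $d\to\infty$, the moments of $d\cdot x$ converge to those of a standard exponential. So the nodes $d\cdot x_j$ and the weights $w_j$ converge to those of the Gauss--Laguerre rule, which has distinct positive nodes and positive weights.

For large $d$, we thus have $x_j\asymp1/d$ and $w_j\ge c$. The Lagrange coefficients $l_j$, defined by $F(0)=\sum_jl_jF(x_j)$ for all cubics $F$, are bounded by an absolute constant. Choose an absolute $\beta\in(0,1/4]$ with $\beta|l_j|\le w_j/2$ for all $j$.

\paragraph{The joint law.}
Take
\[
\Big(\sum_jw_j\delta_{x_j}\Big)\otimes\nu+\beta\Big(\delta_0-\sum_jl_j\delta_{x_j}\Big)\otimes\delta_{q/k}.
\]
This measure is nonnegative by the choice of $\beta$. Its second term annihilates every polynomial of degree at most three in $x$. So it is a probability measure with the required moments, and (ii) and (iii) hold by construction. \qed

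\end{document}
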